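\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Rm}{\mathrm{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tp}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Factorization of Shapovalov elements by translation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mudrov expressed the Shapovalov element $\theta_{\bt,m}$ of a classical or
quantum enveloping algebra as a matrix element of the inverse Shapovalov form,
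and as a product of $m$ such elements of weight $-\bt$. We give a short proof
of this theorem. Both expressions are cases of one recursion in $m$, which
holds because a certain space of extremal vectors in the tensor product of a
finite dimensional module and a Verma module is a line. The recursion also
applies to the three roots of $\g_2$, $\mathfrak f_4$, $\mathfrak e_8$ excluded
from the theorem, where it gives factors of weight $-2\bt$.
\end{abstract}

{\small \underline{AMS classification codes}: 17B10, 17B37}

\section{Introduction}

Verma modules are the basic objects of the category $\mathcal O$, for a simple
Lie algebra $\g$ and for its quantum group alike. Homomorphisms between them
are given by extremal vectors. The simplest ones appear when the highest weight
$\la$ of a Verma module $V_\la$ lies on the Kac--Kazhdan hyperplane
$\Hc_{\bt,m}$ of a positive root $\bt$ and a positive integer $m$. Then $V_\la$
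has an extremal vector $\theta_{\bt,m}(\la)v_\la$ of weight $\la-m\bt$, and
$\theta_{\bt,m}$ is called a Shapovalov element \cite{Shap}.

These elements have been described through complex powers of the generators
\cite{MFF}, through extremal projectors \cite{Zh}, and by induction over simple
reflections \cite{Shap,KL,Mus}. Mudrov \cite{M2} found them among the matrix
elements of the inverse Shapovalov form, which can be written down explicitly
\cite{M1,AM}. Let $V$ be the irreducible finite dimensional module of highest
weight $\nu$, and put $n=(\nu,\bt^\vee)$ and $\nu_a=\nu-n\bt$. Denote by
$\check s_\nu$ the re-scaled matrix element between the weights $\nu_a$ and
$\nu$ of $V$. The main theorem of \cite{M2} states that if $n=1$, then
\begin{equation}\label{intro-main}
\theta_{\bt,m}(\la)\ \propto\ \check s_{m\nu}(\la)\ \propto\
\check s_\nu\bigl(\la+(m-1)\nu_a\bigr)\cdots
\check s_\nu(\la+\nu_a)\,\check s_\nu(\la)
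\end{equation}
for generic $\la\in\Hc_{\bt,m}$. Throughout the paper, $\propto$ means equality
up to a non-zero scalar, which may depend on $\la$.

The proof in \cite{M2}, repeated in the sequel \cite{M3}, is the only one we
know. It has three stages. First, the case $m=1$ is derived from the R-matrix
formula of \cite{M1}, with non-vanishing obtained from a PBW basis. Second,
$\check s_{m\nu}$ is factorized by a calculation with a chain of $m$
intertwiners ending in $V^{\tp m}\tp V_\la$. Third, it is identified with
$\theta_{\bt,m}$ by an analysis of the order of a pole.

We replace the three stages with one statement: for any $n\geqslant 1$ and
$m\geqslant n$,
\begin{equation}\label{intro-rec}
\theta_{\bt,m}(\la)\ \propto\ \theta_{\bt,m-n}(\la+\nu_a)\,\check s_\nu(\la),
\qquad\text{where }\theta_{\bt,0}=1.
\end{equation}
The cases $n=m$ and $n=1$ give the two expressions in (\ref{intro-main}).
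The reason for (\ref{intro-rec}) is that $V\tp V_\la$ has two evident extremal
vectors of weight $\la+\nu-m\bt$. One is the highest vector of $V$ tensored
with $\theta_{\bt,m}v_\la$. The other comes from $\theta_{\bt,m-n}$ under an
embedding $V_{\la+\nu_a}\to V\tp V_\la$. The Verma flag of $V\tp V_\la$ leaves
room for only one such vector, so the two are proportional.

The argument needs no tensor powers, no R-matrix, no compound root vectors and
no separate treatment of $m=1$. Apart from textbook facts, its only input is
the Shapovalov determinant, which is already behind the existence and
uniqueness of $\theta_{\bt,m}$ used in \cite{M2}. It reads the same in the
classical and quantum cases.

The ingredients are well known. Singling out the factor of an extreme weight in
a Verma flag is the mechanism of translation functors \cite{Jan}; see \cite{G}
for the dependence of that construction on $\la$. Restriction of an intertwiner
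to a Verma submodule is how the dynamical Weyl group is defined \cite{EV,STV},
and it is also the idea behind the construction of singular vectors by fusion
\cite{BDIZ,BS}. The matrix elements $\check s_\nu$ and the intertwiner
$V_{\la+\nu_a}\to V\tp V_\la$ are those of \cite{M2}. What we add is the
recursion (\ref{intro-rec}) and the resulting proof of (\ref{intro-main}).

Sections \ref{SecPrelim} and \ref{SecMatrix} recall the background and define
the terms of (\ref{intro-main}). The proof is in Section \ref{SecFactor}.
Section \ref{SecExc} is a supplement on the three roots for which no $\nu$ has
$n=1$.

\section{Preliminaries}\label{SecPrelim}

Let $\g=\g_-\oplus\h\oplus\g_+$ be a simple complex Lie algebra with positive
roots $\Rm^+$, simple roots $\Pi$, and half-sum of positive roots $\rho$. The
inner product on $\h^*$ gives short roots squared length $2$. For a root $\bt$
put $\bt^\vee=2\bt/(\bt,\bt)$ and $r_\bt\xi=\xi-(\xi,\bt^\vee)\bt$. We write
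$\xi\succeq\xi'$ if $\xi-\xi'$ belongs to $\Gamma_+=\Z_+\Pi$.

Our conventions are those of \cite{M2}. Let $q=e^\hbar\in\C$ be not a root of
unity, $q^z=e^{\hbar z}$, and $[z]_q=(q^z-q^{-z})/(q-q^{-1})$. The quantum
group $U_q(\g)$ has the usual generators $e_\al,f_\al,q^{\pm h_\al}$,
$\al\in\Pi$, normalized by $[e_\al,f_\al]=[h_\al]_q$. The element $q^{h_\al}$
is group-like and acts on vectors of weight $\xi$ by $q^{(\xi,\al)}$, and
$$
\Delta(e_\al)=e_\al\tp q^{h_\al}+1\tp e_\al,\qquad
\Delta(f_\al)=f_\al\tp 1+q^{-h_\al}\tp f_\al .
$$
We also allow $q=1$, meaning $U(\g)$ and $[z]_q=z$. Weight subspaces are
indicated by square brackets. The subalgebra $U^-=U_q(\g_-)$ generated by the
$f_\al$ has no zero divisors \cite{DCK}. The weights of a finite dimensional
module, counted with multiplicities, are invariant under the Weyl group
\cite{ChP}.

A non-zero weight vector in any module is called \emph{extremal} if all $e_\al$
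kill it. The Verma module $V_\la$ is freely generated over $U^-$ by an extremal
vector $v_\la$ of weight $\la$.

Let $V$ be a finite dimensional module. For $x\in U^-[-\mu]$, $v\in V[\xi]$ and
$w\in V_\la$, the coproduct gives
\begin{equation}\label{triang}
x(v\tp w)\in q^{-(\mu,\xi)}\,v\tp xw+\sum_{\xi'\prec\xi}V[\xi']\tp V_\la .
\end{equation}
Take a weight basis $v_1,v_2,\ldots$ of $V$ in which higher weights come first.
By (\ref{triang}), $V\tp V_\la$ is a free $U^-$-module with basis
$v_i\tp v_\la$. The span of the first $i$ of these vectors is stable under all
$e_\al$. This yields the standard \emph{Verma flag} \cite{BGG}: a filtration of
$V\tp V_\la$ by submodules with quotients $V_{\la+\xi}$, each occurring
$\dim V[\xi]$ times.

Let $\omega$ be the anti-involution of $U_q(\g)$ that fixes the Cartan
subalgebra and sends $e_\al$ to $-f_\al q^{h_\al}$ and $f_\al$ to
$-q^{-h_\al}e_\al$. The Shapovalov form is the symmetric bilinear form on
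$V_\la$ with $(v_\la,v_\la)=1$ and $(xw,w')=(w,\omega(x)w')$. For
$\mu\in\Gamma_+$ fix a basis $\{x^\mu_i\}$ of $U^-[-\mu]$, and let $G_\mu(\la)$
be the Gram matrix of the vectors $x_i^\mu v_\la$. It is holomorphic in $\la$.
For $\gm\in\Rm^+$ and $k\in\Z$ put
$$
d_{\gm,k}(\la)=\bigl[(\la+\rho,\gm)-\tfrac k2(\gm,\gm)\bigr]_q,\qquad
\Hc_{\gm,k}=\{\la\in\h^*\mid d_{\gm,k}(\la)=0\}.
$$
The determinant formula of Shapovalov \cite{Shap} and De Concini--Kac
\cite{DCK}, see also \cite{HY}, states that, up to a nowhere vanishing
holomorphic factor,
\begin{equation}\label{det}
\det G_\mu=\prod_{\gm\in\Rm^+}\prod_{k\geqslant1}
d_{\gm,k}^{\;P(\mu-k\gm)},\qquad\text{where } P(\mu)=\dim U^-[-\mu].
\end{equation}

Fix $\bt\in\Rm^+$ from now on. A statement holds for \emph{generic}
$\la\in\Hc_{\bt,k}$ if it holds outside finitely many of the sets $\Hc_{\gm,l}$
with $\gm\neq\bt$, $l\in\Z$. Such $\la$ form an open dense subset of
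$\Hc_{\bt,k}$. For an integral weight $\xi$ we have
$\Hc_{\gm,l}+\xi=\Hc_{\gm,l+(\xi,\gm^\vee)}$, so this notion is preserved by
integral shifts. The sets $\Hc_{\bt,k}$ with different $k$ are disjoint. Hence
$d_{\bt,k}$ is the only factor of (\ref{det}) that can vanish at a generic
$\la\in\Hc_{\bt,k}$, and its zero is simple. This has two familiar consequences
for such $\la$.
\begin{itemize}
\item[(A)] \emph{If $V_\la$ has an extremal vector of a given weight
$\la-\mu\neq\la$, then $\mu\succeq k\bt$.} Indeed, that vector lies in the
kernel of the form, so $P(\mu-k\bt)\neq0$.
\item[(B)] \emph{If $k\geqslant0$, then $V_\la$ has exactly one extremal vector
of weight $\la-k\bt$, up to a scalar.} Indeed, for $k>0$ the zero of
$\det G_{k\bt}$ is simple, so the kernel of the form meets $V_\la[\la-k\bt]$ in
a line. The kernel is a submodule with no vectors of weights $\la-k\bt+\al$, so
all $e_\al$ kill this line.
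\end{itemize}
We write the vector in (B) as $\theta_{\bt,k}(\la)v_\la$. This defines the
Shapovalov element $\theta_{\bt,k}(\la)\in U^-$ up to a non-zero scalar, and we
take $\theta_{\bt,0}=1$.

\section{Matrix elements of the inverse form}\label{SecMatrix}

Let $\si\colon U^-\to U_q(\g_+)$ be the algebra isomorphism
$f_\al\mapsto e_\al$. The inverse Shapovalov form is
$$
\Sc(\la)=\sum_{\mu\in\Gamma_+}\sum_{i,j}
\bigl(G_\mu(\la)^{-1}\bigr)_{ij}\;\si(x_i^\mu)\tp x_j^\mu .
$$
Let $V$ be the irreducible finite dimensional module with a highest vector
$v_b$ of weight $\nu$, and assume that $n=(\nu,\bt^\vee)\geqslant1$. The weight
$\nu_a=r_\bt\nu=\nu-n\bt$ has multiplicity one in $V$. Choose a non-zero
$v_a\in V[\nu_a]$ and put
\begin{equation}\label{u}
u(\la)=\Sc(\la)(v_a\tp v_\la)=v_a\tp v_\la+\ldots+v_b\tp s_\nu(\la)v_\la .
\end{equation}
Only $\mu\preceq n\bt$ contribute, and in the omitted terms the weight of the
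first factor is strictly between $\nu_a$ and $\nu$. Identifying $V_\la$ with
$U^-$, we view $u$ as a meromorphic function with values in a finite
dimensional space. The operators $e_\al$ then depend holomorphically on $\la$.

The coefficient $s_\nu(\la)\in U^-[-n\bt]$ is the matrix element
$s_{ba}=\langle v_b|v_a\rangle_\la$ of \cite{M2}. It is re-scaled there as
follows:
$$
\check s_\nu=\kappa\, s_\nu,\qquad \kappa=-q^{-\eta}[\eta]_q,\qquad
\eta(\la)=n\Bigl((\la+\rho,\bt)-\frac n2(\bt,\bt)\Bigr).
$$
We also put $\check u=\kappa\, u$. The function $\kappa$ is divisible by
$d_{\bt,n}$, because $[z]_q$ divides $[nz]_q$. For $\la\in\Hc_{\bt,m}$ and
$t\in\C$ we have
\begin{equation}\label{kappa}
[\eta(\la+t\bt)]_q=\pm\bigl[n(\bt,\bt)\bigl(t+\tfrac{m-n}2\bigr)\bigr]_q .
\end{equation}

\begin{propn}\label{regular}
Let $m\geqslant n$. For generic $\la\in\Hc_{\bt,m}$, the function $\check u$ is
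holomorphic near $\la$, and its values are killed by all $e_\al$. In
particular, $\check s_\nu(\la)$ is defined.
\end{propn}
\begin{proof}
By (\ref{det}), the matrices $G_\mu(\la)$ with $\mu\preceq n\bt$ are
invertible, except when $m=n$ and $\mu=n\bt$. In that case
$d_{\bt,n}G_\mu^{-1}$ is holomorphic near $\la$ by Cramer's rule. Hence so is
$\check u$.

By continuity, it remains to check the standard identity $e_\al u(\la)=0$ at
points $\la$ where all these matrices are invertible. Pairing the second factor
of $u(\la)$ with $xv_\la$, $x\in U^-[-\mu]$, gives $\si(x)v_a$. The same
pairing applied to $e_\al u(\la)$ therefore gives
$q^{(\la-\mu,\al)}\bigl(e_\al\si(x)-\si(f_\al x)\bigr)v_a=0$.
\end{proof}

\section{Recursion and factorization}\label{SecFactor}

We keep $V$, $\nu$, $n$ and $\nu_a$ as in Section \ref{SecMatrix}.

\begin{lemma}\label{line}
Let $m\geqslant n$. For generic $\la\in\Hc_{\bt,m}$, every extremal vector of
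weight $\zeta=\la+\nu-m\bt$ in $V\tp V_\la$ is proportional to
$v_b\tp\theta_{\bt,m}(\la)v_\la$.
\end{lemma}
\begin{proof}
The vector $v_b\tp\theta_{\bt,m}(\la)v_\la$ is extremal, since both its factors
are. Passing to the vectors of weight $\zeta$ killed by all $e_\al$ is a left
exact functor. So it is enough to show that the quotients of the Verma flag
contribute one dimension in total.

Suppose that a quotient $V_{\la+\xi}$ has an extremal vector of weight
$\zeta=\la+\xi-\mu$, where $\mu=\xi-\nu+m\bt$. The weight $\la+\xi$ is generic
in $\Hc_{\bt,k}$ with $k=m+(\xi,\bt^\vee)$. We have $\mu\succeq k\bt$: this is
(A) if $\mu\neq0$, while for $\mu=0$ it holds because $k=n-m\leqslant0$. Thus
$$
r_\bt\xi-\nu=\mu-k\bt\succeq0 .
$$
But $r_\bt\xi$ is a weight of $V$ and $\nu$ is the highest one. Hence
$\xi=\nu_a$, $k=m-n$ and $\mu=k\bt$. The quotient $V_{\la+\nu_a}$ occurs once,
and it contributes one dimension by (B).
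\end{proof}

\begin{propn}\label{recursion}
Let $m\geqslant n$. For generic $\la\in\Hc_{\bt,m}$,
$$
\theta_{\bt,m}(\la)\ \propto\ \theta_{\bt,m-n}(\la+\nu_a)\,\check s_\nu(\la).
$$
\end{propn}
\begin{proof}
We first check that $\check u(\la)\neq0$. If $m>n$, its $v_a$-component
$\kappa(\la)v_\la$ is non-zero by (\ref{kappa}). If $m=n$, then
$\kappa(\la+t\bt)$ has a simple zero at $t=0$, again by (\ref{kappa}). Were
$\check u(\la)$ zero, $u(\la+t\bt)$ would have a limit as $t\to0$. This limit
would be an extremal vector $v_a\tp v_\la+\ldots$ of weight $\la+\nu_a=\zeta$,
contrary to Lemma \ref{line}.

So $\check u(\la)$ is extremal, and $v_{\la+\nu_a}\mapsto\check u(\la)$ defines
a homomorphism $V_{\la+\nu_a}\to V\tp V_\la$. It is injective, because
$V\tp V_\la$ is free over the domain $U^-$. The weight $\la+\nu_a$ is generic
in $\Hc_{\bt,m-n}$; put $\theta=\theta_{\bt,m-n}(\la+\nu_a)$. The image of
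$\theta v_{\la+\nu_a}$ is an extremal vector of weight
$\la+\nu_a-(m-n)\bt=\zeta$. By Lemma \ref{line},
$$
\theta\,\check u(\la)\ \propto\ v_b\tp\theta_{\bt,m}(\la)v_\la .
$$
By (\ref{triang}), the $v_b$-component of the left-hand side is
$q^{-(m-n)(\bt,\nu)}\,\theta\,\check s_\nu(\la)v_\la$.
\end{proof}

The triple $(V,v_a,v_b)$ is called an \emph{admissible $\bt$-representation} if
$n=1$.

\begin{thm}[Mudrov \cite{M2}]\label{main}
Let $(V,v_a,v_b)$ be an admissible $\bt$-representation and $m\geqslant1$. Put
$\la_k=\la+k\nu_a$. For generic $\la\in\Hc_{\bt,m}$, all matrix elements below
are defined and non-zero, and
$$
\theta_{\bt,m}(\la)\ \propto\ \check s_{m\nu}(\la)\ \propto\
\check s_\nu(\la_{m-1})\cdots\check s_\nu(\la_1)\,\check s_\nu(\la_0).
$$
\end{thm}
\begin{proof}
Proposition \ref{recursion} for the highest weight $m\nu$ gives
$\theta_{\bt,m}(\la)\propto\check s_{m\nu}(\la)$. For the highest weight $\nu$,
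at the point $\la_k\in\Hc_{\bt,m-k}$, it gives
$\theta_{\bt,m-k}(\la_k)\propto
\theta_{\bt,m-k-1}(\la_{k+1})\,\check s_\nu(\la_k)$.
Apply this for $k=0,\ldots,m-1$.
\end{proof}

\begin{remark}
Let us match this statement with the wording of \cite{M2}.
\begin{enumerate}
\item Up to non-zero scalars, $\check s_\nu$ and $\check s_{m\nu}$ are the
elements denoted there by $\theta_\bt$ and $\check s_{v_b^m,v_a^m}$. The
vectors $f_\bt v_b$ and $f_\bt^m v_b^m$ used there span the weight spaces of
weights $\nu_a$ and $m\nu_a$ in the modules of highest weights $\nu$ and
$m\nu$.
\item The definition in \cite{M2} allows a reducible finite dimensional $V$,
and asks $v_b$ to be highest only for the subalgebra $\g(\bt)$ built on the
simple roots that enter $\bt$. As noted there, one may replace $\g$ with
$\g(\bt)$. Indeed, $(\rho,\bt)$ and the objects $U^-[-\mu]$, $G_\mu$ with
$\mu\preceq m\bt$ are the same for both algebras, and the remaining $e_\al$
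commute with these $U^-[-\mu]$. One may then replace $V$ with the submodule
generated by $v_b$, which is irreducible and contains $v_a$. So Theorem
\ref{main} covers all admissible representations of \cite{M2}.
\item Regard functions of $\la$ as coefficients from the Cartan subalgebra
standing on the right, and let $\tau_\nu$ shift their argument by $\nu$. Since
$\la_k=(\la-k\bt)+k\nu$, the product becomes
$(\tau_\nu^{m-1}\theta_\bt)\cdots(\tau_\nu\theta_\bt)\,\theta_\bt$, which is
the universal form given in \cite{M2}.
\end{enumerate}
\end{remark}

\section{Roots without admissible representations}\label{SecExc}

The roots excluded in \cite{M2} are the highest short roots of $\g_2$ and
$\mathfrak f_4$ and the highest root of $\mathfrak e_8$. Each of them is a
dominant weight, so the following applies.

\begin{propn}
Let $\bt$ be a dominant root, and write $m=2l+\epsilon$ with
$\epsilon\in\{0,1\}$. For generic $\la\in\Hc_{\bt,m}$,
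$$
\theta_{\bt,m}(\la)\ \propto\ \theta_{\bt,\epsilon}(\la-l\bt)\;
\check s_\bt\bigl(\la-(l-1)\bt\bigr)\cdots
\check s_\bt(\la-\bt)\,\check s_\bt(\la).
$$
\end{propn}
\begin{proof}
Apply Proposition \ref{recursion} $l$ times with $\nu=\bt$, so that $n=2$ and
$\nu_a=-\bt$.
\end{proof}

\begin{remark}
In \cite{M3} these roots are approached differently, by keeping
$(\nu,\bt^\vee)=1$ and letting $V$ be infinite dimensional. Lemma \ref{line}
uses the Weyl symmetry of the weights of $V$, and the condition
$(\nu,\bt^\vee)=1$ alone does not imply the factorization.

For an example take $q=1$, $\g=\mathfrak{sl}(3)$ and $\bt=\al_1+\al_2$, with
fundamental weights $\omega_1,\omega_2$. Put $p=(\la+\rho,\al_1)$ and
$\vartheta(c)=f_1f_2+c\,[f_2,f_1]$. The kernel of $e_1$ in $V_\la[\la-\bt]$ is
spanned by $\vartheta(p)v_\la$. Hence $\theta_{\bt,1}(\la)\propto\vartheta(p)$
on $\Hc_{\bt,1}$. Also $\check s_{\omega_2}(\la)$ is a multiple of
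$\vartheta(p)$, because $\omega_2-\al_1$ is not a weight of the corresponding
module. By Theorem \ref{main},
$\theta_{\bt,2}(\la)\propto\vartheta(p-1)\vartheta(p)$ for generic
$\la\in\Hc_{\bt,2}$. Now $\nu=t\omega_1+(1-t)\omega_2$ satisfies
$(\nu,\bt^\vee)=1$ for every $t\in\C$, and the left factor attached to it would
be $\theta_{\bt,1}(\la+\nu-\bt)\propto\vartheta(p+t-1)$. The elements $f_1f_2$
and $[f_2,f_1]$ span $U^-[-\bt]$ and freely generate a commutative polynomial
algebra. So $\vartheta(p+t-1)$ is a left factor of $\theta_{\bt,2}(\la)$ only
for $t=0$ and $t=1$.

This example does not involve the particular modules chosen in \cite{M3} for
the three roots above, and we make no claim about those.
\end{remark}

\end{document}
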